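\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{conj}[thrm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{rmk}[thrm]{Remark}
\newtheorem{ques}[thrm]{Question}
\newtheorem{constr}[thrm]{Construction}
\numberwithin{equation}{section}

\DeclareMathOperator{\Eff}{\overline{Eff}}
\DeclareMathOperator{\Mov}{\overline{Mov}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\pa}[2]{\langle #1,#2\rangle}
\newcommand{\Fp}{\overline{\mathbb F}_p}

\begin{document}

\title{Frobenius graphs and faces of pseudo-effective cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

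\begin{abstract}
The Strong Conjecture of Debarre, Jiang, and Voisin, in the numerical form stated by Fulger and Lehmann, says that pseudo-effective classes with zero pushforward can be approximated by contracted effective cycles. It is true for curves. We show that in every positive characteristic it fails already for surfaces, on a smooth fivefold. We also disprove, in every positive characteristic, the conjecture of Fulger and Lehmann on negative parts of Zariski decompositions: an extremal class need be neither movable nor supported on a proper closed subset. Over the complex numbers, we construct a weakly movable class that is not movable.
\end{abstract}

\maketitle

\section{Introduction}

A morphism $\pi:X\to Y$ of projective varieties over an algebraically closed field determines two closed subcones of the pseudo-effective cone $\Eff_k(X)$. The first is the face $\Eff_k(X)\cap\ker\pi_*$, which is defined by intersection theory. The second is the closed cone $\Eff_k(\pi)$ generated by the $k$-dimensional subvarieties that $\pi$ contracts. The following prediction was made in homology by Debarre, Jiang, and Voisin \cite{djv13}, and numerically, over any algebraically closed field, by Fulger and Lehmann \cite[Conjecture 1.1]{fl16}.

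\begin{conj}[Strong Conjecture]\label{conj:strong}
For every $\pi$ and $k$ we have $\Eff_k(X)\cap\ker\pi_*=\Eff_k(\pi)$.
\end{conj}

For curves this is a form of the relative Kleiman criterion, and it holds in all characteristics. Over $\mathbb C$ it was proved for divisors in \cite{djv13}, and for morphisms from fourfolds onto threefolds in \cite{fl16}. Our main result is that it fails as soon as one passes from curves to surfaces.

\begin{thrm}[cf.\ \ref{thrm:strong} and \ref{cor:all}]\label{intro:strong}
Over any algebraically closed field of positive characteristic, there are a flat morphism $\pi:X\to Y$ from a smooth projective fivefold onto a smooth surface, and a class $\alpha\in\Eff_2(X)$, such that $\pi_*\alpha=0$ and $\alpha\notin\Eff_2(\pi)$. Consequently the Strong Conjecture fails for $k$-cycles on smooth $n$-folds whenever $2\leq k\leq n-3$.
\end{thrm}

The strategy of \cite{fl16} is to treat movable classes and rigid classes separately. Every pseudo-effective class has a Zariski decomposition $\alpha=P(\alpha)+N(\alpha)$, with $P(\alpha)$ movable and $N(\alpha)$ pseudo-effective \cite{flzar}. The next statement would allow the second summand to be studied by induction on dimension.

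\begin{conj}[{\cite[Conjecture 5.19]{flzar}; see \cite[\S1]{fl16}}]\label{conj:negative}
Every negative part $N(\alpha)$ comes from a pseudo-effective class on a proper closed subset of $X$.
\end{conj}

It implies that an extremal class is either movable or supported on a proper closed subset. For divisors and for curves this dichotomy follows from \cite{nakayama04} and \cite{bdpp}. In \cite{fl16} the conjecture is proved for classes that are exceptional for a morphism. (Nakayama's $\sigma$-decomposition of a cycle class, studied recently in \cite{kyaw}, is a different construction, whose positive part need not be movable.)

\begin{thrm}[cf.\ \ref{thrm:negative}]\label{intro:negative}
Over any algebraically closed field of positive characteristic and for every $k\geq 34$, there is a smooth projective variety $X$ with an extremal class $\alpha\in\Eff_k(X)$ that is neither movable nor the pushforward of a pseudo-effective class from a proper closed subset. In particular Conjecture \ref{conj:negative} is false.
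\end{thrm}

A class is \emph{weakly movable} if it is the limit of a sequence of effective cycles such that any given divisor meets infinitely many of them properly. The paper \cite{fl16} ends by asking whether such classes are movable. The answer is negative in characteristic zero as well.

\begin{thrm}[cf.\ \ref{thrm:complex}]
There is a smooth complex projective sevenfold with a weakly movable surface class that is not movable.
\end{thrm}

All three examples come from isogenies. Let $A\to C$ be an abelian scheme over a complete curve, and consider powers of $A_{y_1}\times A_{y_2}$ as $(y_1,y_2)$ varies in $C\times C$. An isogeny between the two factors enlarges the cone of surfaces by a definite amount, however large its degree. In characteristic $p$ there are isogenies along the graph of every power of Frobenius. After rescaling, the classes of these graphs converge to the class of $\{y_1\}\times C$, and over the generic point of that curve there is no isogeny. The classes in Theorems \ref{intro:strong} and \ref{intro:negative} are built from limits of cycles lying over the graphs.

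The main work is to bound the cycles that do not benefit from an isogeny. Over $\mathbb C$ such bounds follow from the Hodge--Riemann relations with coefficients. We prove the ones that we need in characteristic $p$ from the Hodge index theorem for divisors, by comparing a surface with a second copy of itself. In Proposition \ref{prop:height} the second copy is twisted by a partial Frobenius, an idea suggested by Drinfeld's lemma \cite{drinfeld}. Positive characteristic is essential to our proofs of Theorems \ref{intro:strong} and \ref{intro:negative}. We make no claim about their complex analogues, or about the Weak Conjecture of \cite{djv13}, in which the cone $\Eff_k(\pi)$ is replaced by its span.

\subsection{Organization}
Section \ref{sec:background} collects facts about cones and height pairings, and Section \ref{sec:schemes} constructs two abelian schemes. The Strong Conjecture is treated in Section \ref{sec:strong}, negative parts in Section \ref{sec:negative}, and the complex example in Section \ref{sec:complex}.

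\section{Background on cones and heights}\label{sec:background}

Varieties are integral schemes of finite type over an algebraically closed field $K$. We fix a prime $\ell\geq5$ that is invertible in $K$, and we usually omit Tate twists.

\subsection{Positive cones}
We follow the conventions of \cite{fl16}. In particular $\Mov_k(X)$ is the closed cone generated by the members of irreducible families of $k$-cycles that dominate $X$. For $H$ ample, the classes $\alpha\in\Eff_k(X)$ with $H^k\cdot\alpha\leq1$ form a compact set \cite{flpos}. A surjective morphism induces surjections on pseudo-effective cones and on movable cones \cite{flpos,flzar}.

\subsection{The Hodge index theorem}
Call a real symmetric bilinear form \emph{hyperbolic} if it has at most one positive eigenvalue. If $N_1,\dots,N_{n-2}$ are nef classes on a projective variety of dimension $n$, then the form $E\cdot E'\cdot N_1\cdots N_{n-2}$ on divisor classes is hyperbolic.

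\begin{lem}\label{lem:hodge}
In a hyperbolic space, suppose that $f_1^2=f_2^2=0$ and $d=f_1\cdot f_2>0$. Then the form
\[
(E,E')=\frac{(E\cdot f_1)(E'\cdot f_2)+(E\cdot f_2)(E'\cdot f_1)}{d}-E\cdot E'
\]
is positive semidefinite. If $N$ and $N'$ have nonnegative squares and nonnegative products with $f_1$ and $f_2$, then
\[
(N,N)\leq \frac{2(N\cdot f_1)(N\cdot f_2)}{d},\qquad
N\cdot N'\leq 2\,\frac{(N\cdot f_1)(N'\cdot f_2)+(N\cdot f_2)(N'\cdot f_1)}{d}.
\]
\end{lem}

\begin{proof}
The number $-(E,E')$ is the product of the projections of $E$ and $E'$ to $\{f_1,f_2\}^\perp$, which is negative semidefinite. The first inequality is immediate. The second follows from it by Cauchy--Schwarz.
\end{proof}

\subsection{Height pairings}
Let $A\to C$ be a principally polarized abelian scheme of relative dimension $g$ over a smooth projective curve. Let $\mathcal P$ be the Poincar\'e bundle on $A\times_CA$. For a projective variety $W$ over $C$ and $x,y\in A(W)=\Hom_C(W,A)$, set
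\[
\pa xy=c_1((x,y)^*\mathcal P),\qquad \Theta_x=\pa xx .
\]
This pairing is symmetric and bilinear, and we extend it to $A(W)\otimes\mathbb R$. When $W$ is a curve, $h(x)=\deg\Theta_x$ is the N\'eron--Tate height. We will use the following standard properties.
\begin{enumerate}
\item $\Theta_x$ is nef. Thus $\Theta_x+\Theta_y\pm2\pa xy$ is nef. On $A$, the sum of $\Theta=\Theta_{\rm id}$ and any positive multiple of the fiber class $f$ is ample. If $x:W\to A$ is constant, then $\pa xy\equiv0$.
\item Let $V$ be the lisse sheaf of rational $\ell$-adic Tate modules, and let $\cl(x)\in H^1(W,V)$ be the Kummer class of $x$. Up to a universal sign, the cohomology class of $\pa xy$ is the contraction of $\cl(x)\cup\cl(y)$ by the Weil pairing. (On $A\times_CA$ both classes lie in the summand of $H^2$ where $[m]\times[n]$ acts by $mn$, and this summand injects into the cohomology of a fiber.)
\item Rational sections over a smooth curve or surface are regular. So a generically finite map $\nu:W'\to W$ of smooth projective curves or surfaces has a trace $\tr:A(W')\to A(W)$. It satisfies $\nu_*\cl(y)=\cl(\tr y)$ and $\nu_*\pa{\nu^*x}{y}\equiv\pa{x}{\tr y}$.
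\end{enumerate}

Suppose that $g\geq2$. A \emph{standard surface} $D\subset A$ is the intersection of $g-1$ general members of a fixed very ample multiple of $\Theta+f$. It is smooth, and it is flat over $C$ with connected fibers, almost all of which are smooth. Let $\delta$ be the degree of $\Theta$ on these fibers, and put $\kappa=\delta/2g$.

\begin{lem}\label{lem:integrate}
Let $\mathrm{pr}:D\times_CW\to W$ be the projection and let $x$ be the tautological section. For $a,b\in A(W)\otimes\mathbb R$ we have
\[
\mathrm{pr}_*\big(\pa ax\cdot\pa xb\big)\equiv-\kappa\pa ab .
\]
A monomial in $\Theta_x$ and in classes $\pa ax$ that has odd degree in $x$ pushes forward to zero.
\end{lem}

\begin{proof}
We compute on $A\times_CW$, where $D\times_CW$ has class $c\,(\Theta_x^{g-1}+(g-1)\Theta_x^{g-2}f)$ for some $c>0$. This class is invariant under $x\mapsto-x$, which proves the last statement. The term containing $f$ does not contribute to the formula, since $\pa ax$ is numerically trivial on the fibers over $W$. By translation, the pushforward of $\Theta_{x+a}^{g+1}$ does not depend on $a$. Taking the terms quadratic in $a$ shows that $\Theta_x^g\Theta_a+2g\,\Theta_x^{g-1}\pa ax^2$ pushes forward to zero. This is the case $a=b$, and the general case follows by polarization.
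\end{proof}

We will compare sections $u,\sigma$ of one abelian scheme with sections $s,x$ of another. When all four are defined on a projective surface, put
\[
\Delta=(\Theta_\sigma\cdot\Theta_s)(\Theta_x\cdot\Theta_u)+\big((\Theta_\sigma\cdot\Theta_s)(\Theta_\sigma\cdot\Theta_u)(\Theta_x\cdot\Theta_s)(\Theta_x\cdot\Theta_u)\big)^{1/2}.
\]
Our obstructions all have the form
\begin{equation}\label{eq:main}
\big(\pa u\sigma\cdot\pa sx\big)^2\lesssim\Delta ,
\end{equation}
where $\lesssim$ denotes an inequality up to a constant factor that does not depend on the surface or on the sections.

\begin{rmk}\label{rmk:holder}
Suppose that the four sections are defined on a projective variety with an ample class $H$, and that \eqref{eq:main} holds on the resolutions of a collection of surfaces in it. Then there is a constant $c$ such that
\[
\big|\pa u\sigma\cdot\pa sx\cdot\beta\big|\leq c\,(\Theta_\sigma\cdot\Theta_s\cdot\beta)^{1/4}(H^2\cdot\beta)^{3/4}
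\]
for the class $\beta$ of each of these surfaces. By H\"older's inequality and continuity, the same bound holds on the closed convex cone that they generate.
\end{rmk}

\begin{lem}\label{lem:degenerate}
If $\Theta_u^2=\Theta_s^2=\Theta_u\cdot\Theta_s=0$, then \eqref{eq:main} holds.
\end{lem}

\begin{proof}
The class $\Theta_{\lambda u+\sigma}$ is nef for all real $\lambda$. So if $\Theta_u\equiv0$, then $\pa u\sigma\equiv0$, and similarly for $s$. Otherwise $\Theta_u$ and $\Theta_s$ are proportional. From $\Theta_{\lambda u+\sigma}\cdot\Theta_u\geq0$ and $\Theta_{\lambda u+\sigma}^2\geq0$ we get $\pa u\sigma\cdot\Theta_u=0$ and $-2\pa u\sigma^2\leq\Theta_u\cdot\Theta_\sigma$. The same holds for $s,x$. Cauchy--Schwarz on $\Theta_u^\perp$ gives
\[
4\big(\pa u\sigma\cdot\pa sx\big)^2\leq(\Theta_u\cdot\Theta_\sigma)(\Theta_s\cdot\Theta_x)=(\Theta_s\cdot\Theta_\sigma)(\Theta_u\cdot\Theta_x).\qedhere
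\]
\end{proof}

\subsection{Frobenius}
Suppose that $A\to C$ and its polarization are defined over $\mathbb F_q$. We write $\Phi$ for the $K$-linear $q$-th power Frobenius of both $A$ and $C$. If $x$ is a section over $t:W\to C$, then $\Phi x$ is a section over $\Phi t$. The map $x\mapsto\Phi x$ is induced by an isogeny $t^*A\to(\Phi t)^*A$. Since $\Phi^*\mathcal P=\mathcal P^{\otimes q}$,
\begin{equation}\label{eq:frob}
\pa{\Phi x}{\Phi y}=q\pa xy .
\end{equation}

\section{Two abelian schemes}\label{sec:schemes}

From here through Section \ref{sec:negative} the characteristic is $p>0$. We carry out the constructions of this section over $\Fp$. Since the base curves are proper, their properties persist over $K$.

\begin{prop}\label{prop:scheme}
There is a principally polarized abelian scheme $A\to C$ of relative dimension at least two over a smooth projective curve, with compatible actions of a finite group $G$ on $A$ and $C$ that preserve the group law and the polarization, such that:
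\begin{enumerate}
\item no nonzero vector of $V$ has finite orbit under $\pi_1(C)$;
\item $H^1(C,V)^G$ is spanned by the Kummer classes of elements of $A(C)^G$;
\item $A(C)^G$ contains a section $s$ of infinite order.
\end{enumerate}
\end{prop}

\begin{proof}
We use cyclic covers of the kind studied in \cite{dm}. Choose a prime $m\geq5$ with $p\nmid m(m-2)$; one of $5,7,11$ will do. Over $U=\mathbb P^1\setminus\{0,1,\infty\}$ consider the family $\mathcal E\to U$ of smooth plane curves
\[
E_\lambda:\quad w^m=z(z-1)(z^{m-2}-\lambda).
\]
Let $J$ be the Jacobian of its generic fiber.

At any place of $\Fp(\lambda)$ the curve acquires, after a finite extension, a semistable reduction that is an admissible $\mu_m$-cover of a stable $m$-pointed curve of genus zero \cite{acv}. All $m$ branch points have exponent one, and each node has between $2$ and $m-2$ of them on either side. As $m$ is prime, the cover is totally ramified at every node. Its dual graph is therefore a tree, and $J$ has potentially good reduction. Let $C\to\mathbb P^1$ be the Galois cover obtained by adjoining $J[\ell]$, and let $G$ be its group. Over $C$ the reduction of $J$ is everywhere semistable, hence good. We take $A$ to be the N\'eron model.

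(1) The family is defined over $\mathbb Z[1/m(m-2)]$. By the tame specialization theorem \cite[Theorem 8.17.14]{katzesde}, its geometric monodromy group is the same over $\Fp$ as over $\mathbb C$. Over $\mathbb C$, decompose $H^1(E_\lambda,\mathbb C)$ into eigenspaces $V_\chi$ for the nontrivial characters $\chi$ of $\mu_m$. Let $\mathcal L$ be the rank one Kummer local system $\mathcal L_\chi(z(z-1))$. Its translates under $\mu_{m-2}$ have different singular points, so its direct image under $z\mapsto z^{m-2}$ is irreducible of rank $m-2\geq3$. The local system $V_\chi$ is the middle convolution of this direct image with $\mathcal L_\chi$. It is thus irreducible \cite[Theorem 3.3.3]{katzrls}.

If a nonzero vector had finite orbit, then some $V_\chi$ would have finite monodromy. So would all the others, which are its Galois conjugates. The period map would be constant, and by the Torelli theorem the curves $E_\lambda$ would all be isomorphic. This is false: their stable limit at $\lambda=1$ has two components of positive genus.

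(2) By Deligne's purity theorem, restriction embeds $H^1(C,V)^G$ in the weight zero part of $H^1(U,V)$. Since $U$ is affine, the Leray spectral sequence identifies $H^1(U,V)$ with the space of classes of fiber degree zero in $H^2(\mathcal E,\mathbb Q_\ell(1))$. Classes of weight zero extend to a smooth compactification of $\mathcal E$. That surface is rational, because the equation is linear in $\lambda$, so its second cohomology is spanned by divisors. Finally, the class of a divisor of fiber degree zero is, up to sign, the Kummer class of the corresponding point of $J(\Fp(\lambda))=A(C)^G$.

(3) The curves $E_\lambda$ have $m$ rational points at infinity. Let $s$ be the difference of two of them. Removing the points with $z\in\{0,1,\infty\}$ from the generic fiber leaves the spectrum of the localization of
\[
\Fp[z,w,(z(z-1))^{-1}]
\]
at the elements $\lambda-c$ for $c\in\Fp$, where $\lambda=z^{m-2}-w^m/(z(z-1))$. The displayed ring is factorial. Each $\lambda-c$ is prime in it, because $z(z-1)(z^{m-2}-c)$ is not an $m$-th power. So the units of the localization are generated by $\Fp(\lambda)^*$, $z$, and $z-1$. Each has the same order at all the points at infinity. Hence no nonzero multiple of $s$ is principal.
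\end{proof}

\begin{lem}\label{lem:sp}
There is a principally polarized abelian scheme of relative dimension two over a smooth projective curve whose monodromy group is $\Sp_4(\mathbb Z_\ell)$.
\end{lem}

\begin{proof}
Take a component of the moduli space of principally polarized abelian surfaces with a level structure of level at least three, prime to $p\ell$. The boundary of its minimal compactification has codimension two, and its cover of symplectic level $\ell$ is irreducible \cite[Chapters IV and V]{fc}. A general complete intersection curve avoids the boundary, and by Bertini's theorem it has irreducible preimage in this cover. Its monodromy group thus surjects onto $\Sp_4(\mathbb F_\ell)$. For $\ell\geq5$, a lemma of Serre says that no proper closed subgroup of $\Sp_4(\mathbb Z_\ell)$ does so.
\end{proof}

\section{The Strong Conjecture for surface classes}\label{sec:strong}

In this section $A\to C$, $G$, and $s$ are as in Proposition \ref{prop:scheme}. By property (1), $A$ has no constant part over any curve $\Gamma$ dominating $C$, even after enlarging the ground field. The Lang--N\'eron theorem then says that $A(\Gamma)$ is finitely generated, and that the height is positive definite on $A(\Gamma)\otimes\mathbb R$; see \cite{conrad}.

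Choose sections $s=s_1,\dots,s_N$ that form an orthogonal basis of $A(C)^G\otimes\mathbb Q$ over $\Fp$. Fix $q$ so that $A\to C$, its polarization, the elements of $G$, and the $s_j$ are all defined over $\mathbb F_q$. The constants implied by $\lesssim$ depend only on $q$.

\subsection{A height inequality}

\begin{prop}\label{prop:height}
Let $A_1\to B$ be a principally polarized abelian scheme over a smooth projective curve, and let $u\in A_1(B)$. Let $Z$ be a smooth projective surface with a morphism $\rho=(b,t):Z\to B\times C$. Then \eqref{eq:main} holds on $Z$ for all $\sigma\in A_1(Z)$ and $x\in A(Z)$.
\end{prop}

\begin{proof}
Let $f_1$ and $f_2$ be the classes of the fibers of $B\times C$ over $B$ and over $C$, and use the same notation for their pullbacks. Then $\Theta_u=h(u)f_1$ and $\Theta_s=h(s)f_2$. By Lemma \ref{lem:degenerate} we may assume that $\rho$ is generically finite, of degree $d=f_1\cdot f_2$. Put
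\[
a_i=\Theta_\sigma\cdot f_i,\qquad c_i=\Theta_x\cdot f_i,\qquad \Delta_0=a_2c_1+(a_1a_2c_1c_2)^{1/2},
\]
so that $\Delta=h(u)h(s)\Delta_0$.

\smallskip
\emph{Step 1: twisted copies.} For $\gamma\in G$ let $\rho_\gamma=(b,\gamma\Phi t)$, a map of degree $qd$. Let $Z_\gamma\subset Z\times Z$ be the fiber product of $\rho$ and $\rho_\gamma$. It is locally defined by two equations, and both maps are finite away from finitely many points of $B\times C$. So each component of $Z_\gamma$ is either a surface dominating $B\times C$, or a product of two curves lying over a point. The fundamental cycle $[Z_\gamma]=\sum m_W[W]$ thus represents the pullback of the diagonal.

On $Z_\gamma$ we have the sections $\sigma$ and $x$ from the first factor. Let $\sigma'$ and $x'$ be the pullbacks of $\sigma$ and $\gamma\Phi x$ from the second factor, and set
\[
D_1=\pa{\sigma}{\sigma'},\qquad D_2=\pa{x}{x'}.
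\]
We will compute $\sum_\gamma D_1\cdot D_2\cdot[Z_\gamma]$ in cohomology, and then estimate it by the Hodge index theorem.

\smallskip
\emph{Step 2: the computation.} The groups $H^0(C,V)$ and $H^2(C,V)$ vanish. Writing $V_1$ for the Tate sheaf of $A_1$, we obtain classes
\[
\eta=\rho_*\big(\cl(\sigma)\cup\cl(x)\big),\qquad \eta_\gamma=\rho_{\gamma*}\big(\cl(\sigma)\cup\cl(\gamma\Phi x)\big)
\]
in $H^2(B\times C,V_1\boxtimes V)=H^1(B,V_1)\otimes H^1(C,V)$. By base change and the projection formula, $D_1\cdot D_2\cdot[Z_\gamma]=\pm\,\eta\cdot\eta_\gamma$. Here the product is defined by cup product and the Weil pairings, and all signs in this step are universal.

Represent $\pa{s_j}{x}$ by a divisor, and let $P_j\in A_1(B)$ be the trace of $\sigma$ along the part of this divisor that dominates $B$. Then
\[
b_*\big(\cl(\sigma)\cup\pa{s_j}{x}\big)=\cl(P_j),
\]
since the contribution of a component in a fiber of $b$ factors through $H^{-1}$ of a point. In particular
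\begin{equation}\label{eq:cross}
\pa u\sigma\cdot\pa sx=\deg\pa{u}{P_1}.
\end{equation}
The contraction of $\eta$ with $\cl(s_j)$ is $\pm\cl(P_j)$. Because $s_j$ commutes with $\Phi$, equation \eqref{eq:frob} shows that the contraction of $\eta_1$ is $q$ times that of $\eta$. By Proposition \ref{prop:scheme}(2), the $G$-invariant parts are therefore
\[
\eta^G=\pm\sum_j\frac{\cl(P_j)\otimes\cl(s_j)}{h(s_j)},\qquad \eta_1^G=q\,\eta^G .
\]
Since $\eta_\gamma=\gamma\eta_1$, we conclude that
\begin{equation}\label{eq:sum}
\Big|\sum_{\gamma\in G}D_1\cdot D_2\cdot[Z_\gamma]\Big|=q\,|G|\sum_j\frac{h(P_j)}{h(s_j)} .
\end{equation}
Choose $P_j=P_j(x)$ for $x$ in a basis of $A(Z)\otimes\mathbb Q$, and extend linearly. By continuity, \eqref{eq:cross} and \eqref{eq:sum} then hold for all $x\in A(Z)\otimes\mathbb R$. (This space has finite dimension, as we see next.)

\smallskip
\emph{Step 3: slopes.} Apply the Lang--N\'eron theorem to a component of the geometric generic fiber of $b$. It shows that $A(Z)\otimes\mathbb R$ is finite dimensional, and that the form $\pa yz\cdot f_1$ on it is positive definite. Say that $y$ has \emph{slope} $\lambda$ if
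\[
\pa yz\cdot f_2=\lambda\,\pa yz\cdot f_1\quad\text{for all }z\in A(Z).
\]
By the spectral theorem, $A(Z)\otimes\mathbb R$ is a direct sum of subspaces with slopes $\lambda\geq0$, and these are orthogonal for both forms. This applies to any smooth projective surface that is generically finite over $B\times C$. Pullback from one such surface to another preserves slopes, by the formula $\nu_*\pa{\nu^*y}{z}\equiv\pa{y}{\tr z}$.

Now $y\mapsto\gamma\Phi y$ is a bijection between the real spaces of sections over $t$ and over $\gamma\Phi t$, and it multiplies the pairing by $q$. Moreover $\rho_\gamma^*f_1=\rho^*f_1$ and $\rho_\gamma^*f_2=q\rho^*f_2$. So if $y$ has slope $\lambda$ for $\rho$, then $\gamma\Phi y$ has slope $q\lambda$ for $\rho_\gamma$.

Partition $[0,\infty)$ into
\[
I_0=\{0\}\cup\bigcup_{j\in\mathbb Z}[q^{2j},q^{2j+1}),\qquad I_1=\bigcup_{j\in\mathbb Z}[q^{2j+1},q^{2j+2}).
\]
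Assume, until the last paragraph of the proof, that the slopes occurring in $x$ all lie in one of these two sets. Then on a resolution of any dominant component $W$ of $Z_\gamma$, the sections $x$ and $x'$ have no nonzero slope in common. Hence
\begin{equation}\label{eq:orth}
D_2\cdot f_2\cdot[W]=0 .
\end{equation}

\smallskip
\emph{Step 4: the estimate.} On a dominant component $W$, let $d_W=f_1\cdot f_2\cdot[W]$ and let $(\ ,\ )_W$ be the form of Lemma \ref{lem:hodge}. Any other component is a product of two curves, and $D_1$ and $D_2$ have degree zero on both rulings. There we let $(\ ,\ )_W$ be the negative of the intersection form, which is positive semidefinite on the span of $D_1$ and $D_2$. Put $\|D_i\|^2=\sum m_W(D_i,D_i)_W$, summing over all components.

On a dominant $W$ we have $\Theta_\sigma\cdot f_i=a_id_W/d$, and $\Theta_{\sigma'}\cdot f_i$ differs from this by a factor of at most $q$. The same holds for $x$ and $x'$, with $c_i$ in place of $a_i$. Thus
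\[
|D_1\cdot f_i\cdot[W]|\lesssim a_id_W/d,\qquad |D_2\cdot f_i\cdot[W]|\lesssim c_id_W/d .
\]
The sum of $m_Wd_W$ over the dominant components is $qd^2$. Using \eqref{eq:orth} and Cauchy--Schwarz, we get
\[
|D_1\cdot D_2\cdot[Z_\gamma]|\lesssim a_2c_1+\|D_1\|\,\|D_2\|,\qquad
\|D_1\|^2+D_1^2\cdot[Z_\gamma]\lesssim a_1a_2 .
\]
The nef classes $\Theta_\sigma+\Theta_{\sigma'}\pm2D_1$ have nonnegative squares on every component. Adding the two squares gives
\[
-4D_1^2\cdot[Z_\gamma]\leq(\Theta_\sigma+\Theta_{\sigma'})^2\cdot[Z_\gamma]
=(q+1)d\,\Theta_\sigma^2+2\,\rho_*\Theta_\sigma\cdot\rho_{\gamma*}\Theta_\sigma\lesssim a_1a_2 .
\]
The last inequality is Lemma \ref{lem:hodge}, applied to nef classes on $Z$ and on $B\times C$. So $\|D_1\|^2\lesssim a_1a_2$, and in the same way $\|D_2\|^2\lesssim c_1c_2$. Therefore $|D_1\cdot D_2\cdot[Z_\gamma]|\lesssim\Delta_0$, and \eqref{eq:sum} yields
\begin{equation}\label{eq:P}
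h(P_1(x))\lesssim h(s)\Delta_0 .
\end{equation}

An arbitrary $x$ is a sum $x_0+x_1$, where the slopes of $x_j$ lie in $I_j$. By orthogonality $\Theta_{x_j}\cdot f_i\leq c_i$. Since $P_1$ is linear, \eqref{eq:P} holds for $x$ with four times the constant. Finally \eqref{eq:cross} gives
\[
\big(\pa u\sigma\cdot\pa sx\big)^2\leq h(u)\,h(P_1(x))\lesssim\Delta.\qedhere
\]
\end{proof}

\subsection{The counterexample}

\begin{constr}\label{constr:X}
Choose standard surfaces $D,D'\subset A$, with $D'\to C$ smooth over the critical values of $D\to C$. Then
\[
X=(D\times_CD')\times D
\]
is a smooth projective fivefold with a map $(y_1,y_2):X\to C\times C$. Denote the three tautological sections by $u,\sigma,x$, in this order, and write $s$ for $s\circ y_2$. Thus $u$ and $\sigma$ lie over $y_1$, while $s$ and $x$ lie over $y_2$. Let $\pi:X\to D$ be the projection given by $u$. It is flat, with connected fibers.
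\end{constr}

\begin{thrm}\label{thrm:strong}
There is a class $\alpha\in\Eff_2(X)$ such that $\pi_*\alpha=0$ and $\alpha\notin\Eff_2(\pi)$.
\end{thrm}

\begin{proof}
Let $Z$ be a resolution of a surface contracted by $\pi$. On $Z$ the section $u$ factors through a smooth curve $B\to D$. Proposition \ref{prop:height} applies, with $A_1$ the pullback of $A$ to $B$ and with $t=y_2$. By Remark \ref{rmk:holder}, every $\beta\in\Eff_2(\pi)$ satisfies the implication
\begin{equation}\label{eq:implication}
\Theta_\sigma\cdot\Theta_s\cdot\beta=0\quad\Longrightarrow\quad\pa u\sigma\cdot\pa sx\cdot\beta=0 .
\end{equation}
We construct a class in $\Eff_2(X)\cap\ker\pi_*$ that violates it.

Put $Q=q^e$, and let $X_e\subset X$ be the divisor $y_2=\Phi^ey_1$. On $X_e$ the sections $\Phi^eu$ and $\Phi^e\sigma$ lie over $y_2$. So we have nef classes
\begin{align*}
N_e&=\Theta_{x-Q^{-1/2}\Phi^eu}=\Theta_x+\Theta_u-2Q^{-1/2}\pa{x}{\Phi^eu},\\
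N_e'&=\Theta_{s-Q^{-1/2}\Phi^e\sigma}=\Theta_s+\Theta_\sigma-2Q^{-1/2}\pa{s}{\Phi^e\sigma}.
\end{align*}
Define $\alpha_e=Q^{-1}N_e\cdot N'_e\cdot[X_e]\in\Eff_2(X)$.

Choose an ample class $H$ on $X$ such that $H-2(\Theta_x+\Theta_u)$ and $H-2(\Theta_s+\Theta_\sigma)$ are nef. Then $H-N_e$ and $H-N'_e$ are nef on $X_e$, so $H^2\cdot\alpha_e\leq Q^{-1}H^4\cdot[X_e]$. The number $H^4\cdot[X_e]$ is the intersection of the graph of $\Phi^e$ with a fixed class on $C\times C$, and so it is $O(Q)$. Hence a subsequence of the $\alpha_e$ converges to some $\alpha\in\Eff_2(X)$.

The fiber of $X_e\to D$ over a point above $y\in C$ is $D'_y\times D_{\Phi^ey}$. On it, $N_e\equiv\Theta_x$ and $N'_e\equiv\Theta_\sigma$. Thus $\pi_*\alpha_e=Q^{-1}\delta^2[D]$, and in the limit $\pi_*\alpha=0$.

On $X_e$ the class $\Theta_s$ is a multiple of the class of a fiber of $y_1$. On such a fiber $N'_e\equiv\Theta_\sigma$, and $\Theta_\sigma^2=0$ because $\sigma$ takes values in a curve. Thus $\Theta_\sigma\cdot\Theta_s\cdot\alpha=0$.

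Finally, monomials of odd degree in $x$ or in $\sigma$ integrate to zero by Lemma \ref{lem:integrate}. So
\[
\pa u\sigma\cdot\pa sx\cdot\alpha_e=4Q^{-2}\,\pa u\sigma\cdot\pa sx\cdot\pa{x}{\Phi^eu}\cdot\pa{s}{\Phi^e\sigma}\cdot[X_e].
\]
Let $\bar s$ be the pullback of $s\in A(C)$ by $y_1$, so that $s=\Phi^e\bar s$ on $X_e$. By \eqref{eq:frob}, the factor $\pa{s}{\Phi^e\sigma}$ equals $Q\pa{\bar s}{\sigma}$. We apply Lemma \ref{lem:integrate} three times. Integrating over $x$ replaces $\pa sx\cdot\pa{x}{\Phi^eu}$ by $-\kappa Q\pa{\bar s}{u}$. Integrating over $\sigma$ replaces $\pa u\sigma\cdot\pa{\bar s}{\sigma}$ by $-\kappa\pa{\bar s}{u}$. On $D$ we have $\pa{\bar s}{u}^2=-\kappa h(s)$. Altogether, for every $e$,
\[
\pa u\sigma\cdot\pa sx\cdot\alpha_e=-4\kappa^3h(s)\neq0 .
\]
So $\alpha$ violates \eqref{eq:implication}.
\end{proof}

\begin{cor}\label{cor:all}
For $2\leq k\leq n-3$, the Strong Conjecture fails for $k$-cycles on some smooth projective $n$-fold over $K$.
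\end{cor}

\begin{proof}
Consider the map $X\times\mathbb P^{k-2}\times\mathbb P^{n-k-3}\to D\times\mathbb P^{k-2}$. It annihilates the pseudo-effective class $\alpha\times[\mathbb P^{k-2}]\times[\mathrm{pt}]$. Take a $k$-dimensional subvariety contracted by this map. Its general fiber over $\mathbb P^{k-2}$ is either empty or a union of surfaces whose images in $D$ have dimension at most one. So if our class were a limit of contracted effective cycles, restricting to a general fiber and projecting to $X$ would give $\alpha\in\Eff_2(\pi)$.
\end{proof}

\begin{rmk}
By \cite[Proposition 1.6]{fl16}, the Strong Conjecture also fails for a birational morphism of sixfolds over $K$.
\end{rmk}

\section{Classes that are neither movable nor rigid}\label{sec:negative}

Now let $A\to C$ be as in Lemma \ref{lem:sp}, defined over $\mathbb F_q$, and let $D\subset A$ be a standard surface. Here $\kappa=\delta/4$. We allow points and subvarieties over arbitrary algebraically closed extensions $\Omega$ of $K$. A pair $(y_1,y_2)\in C(\Omega)^2$ is \emph{independent} if $y_2$ is transcendental over $\mathbb F_q(y_1)$.

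\subsection{Surfaces over independent pairs}

\begin{lem}\label{lem:independent}
Let $(y_1,y_2)$ be independent. Let $Z$ be a smooth projective surface over $\Omega$, with morphisms $u,\sigma:Z\to D_{y_1}$ and $s,x:Z\to D_{y_2}$. Then \eqref{eq:main} holds, with an absolute constant.
\end{lem}

\begin{proof}
Let $V_i$ be the rational Tate module of $A_{y_i}$, and let $K_0$ be the algebraic closure of $\mathbb F_q(y_1)$. The class of the image of $Z$ in $A_{y_1}^2\times A_{y_2}^2$ is also the class of a cycle defined over a finite extension of $K_0(y_2)$. It is therefore fixed by an open subgroup of $\Sp(V_2)$, acting trivially on $V_1$. By Zariski density it is fixed by all of $\Sp(V_2)$. In particular, if we integrate over $Z$ the product of a class $\Theta$, one of $\cl(u),\cl(\sigma)$, and one of $\cl(s),\cl(x)$, then we obtain an invariant tensor in $V_1\otimes V_2$, which must be zero.

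We have $\Theta_u^2=\Theta_s^2=0$. By Lemma \ref{lem:degenerate} we may assume that $d=\Theta_u\cdot\Theta_s>0$. On $Z\times Z$, mark sections from the second factor with a prime, and consider the hyperbolic form
\[
E*E'=E\cdot E'\cdot\Theta_{u-u'}\cdot\Theta_{s-s'} .
\]
Put $f_1=\Theta_u$ and $f_2=\Theta_s$. Since $u$ and $s$ factor through curves, $\Theta_u\Theta_{u-u'}=\Theta_u\Theta_{u'}$ and $\Theta_s\Theta_{s-s'}=\Theta_s\Theta_{s'}$. So a class $E$ pulled back from either factor satisfies
\[
E*f_1=d\,(E\cdot\Theta_u),\qquad E*f_2=d\,(E\cdot\Theta_s),
\]
where the products on the right are taken on $Z$. In particular $f_i*f_i=0$ and $f_1*f_2=d^2$.

Let $D_1=\pa\sigma{\sigma'}$ and $D_2=\pa x{x'}$. These classes have K\"unneth bidegree $(1,1)$. Expanding, and using the vanishing in the first paragraph, we find
\[
D_2*f_2=-2\pa x{x'}\pa u{u'}\Theta_s\Theta_{s'}=0,\qquad
D_1*D_2=4\pa u{u'}\pa\sigma{\sigma'}\pa s{s'}\pa x{x'} .
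\]
The second number is $\pm4$ times the square, for the Weil pairings, of the tensor
\[
\tau=\int_Z\cl(u)\cup\cl(\sigma)\cup\cl(s)\cup\cl(x)\in V_1^{\otimes2}\otimes V_2^{\otimes2}.
\]
By invariance, $\tau=\pm\frac14\,\varepsilon\otimes\omega$. Here $\omega\in V_2^{\otimes 2}$ is the symplectic tensor, and $\varepsilon$ is the integral of $\cl(u)\cup\cl(\sigma)$ over a divisor representing $\pa sx$. Under $V_1^{\otimes2}=\mathrm{End}(V_1)$, the integral over a curve corresponds to $\pm u_*\sigma^*$, a map that factors through the Jacobian of its normalization. So $\varepsilon$ is an endomorphism of $A_{y_1}$. We get $\pa u\sigma\cdot\pa sx=\pm\tr\varepsilon$ and $D_1*D_2=\pm\tr(\varepsilon\varepsilon^\dagger)$. Positivity of the Rosati involution gives
\[
\big(\pa u\sigma\cdot\pa sx\big)^2\leq4\,|D_1*D_2| .
\]

Now use Lemma \ref{lem:hodge}, writing $\|E\|^2=(E,E)$. Since $D_2*f_2=0$,
\[
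|D_1*D_2|\leq d^{-2}\,|D_1*f_2|\,|D_2*f_1|+\|D_1\|\,\|D_2\| .
\]
The first term is at most $(\Theta_\sigma\cdot\Theta_s)(\Theta_x\cdot\Theta_u)$. Applying the lemma to the nef classes $\Theta_{\sigma\pm\sigma'}$, whose difference is $4D_1$, gives $\|D_1\|^2\lesssim(\Theta_\sigma\cdot\Theta_u)(\Theta_\sigma\cdot\Theta_s)$. The same argument bounds $\|D_2\|$. Hence $|D_1*D_2|\lesssim\Delta$.
\end{proof}

\subsection{Admissible subvarieties}
Fix $r\geq3$. Let $D^r$ be the $r$-th fiber power of $D$ over $C$, and let $X=D^r\times D^r$. This is a variety over $C\times C$, with tautological sections $u_1,\dots,u_r$ over $y_1$ and $x_1,\dots,x_r$ over $y_2$. Let $f_1$ and $f_2$ be the classes of the fibers of $y_1$ and $y_2$. Set
\[
L_i=\Theta_{u_i}+\Theta_{x_i},\qquad H=f_1+f_2+\sum_iL_i,\qquad R_{ij}=\pa{u_i}{u_j}\cdot\pa{x_i}{x_j}.
\]
The class $H$ is ample. We will compare the two classes of codimension $r$
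\[
\Lambda=L_1\cdots L_r,\qquad R=\sum_{i<j}R_{ij}\prod_{l\neq i,j}L_l .
\]

\begin{defn}
An $r$-dimensional subvariety $T\subset X_\Omega$ is \emph{admissible} if $y_2$ is constant on $T$ and some point of $T$ lies over an independent pair. Intersection on $T$ defines a symmetric $r$-linear form on $N^1(X)$. Let $\mathcal C$ be the closed convex cone generated by these forms.
\end{defn}

\begin{prop}\label{prop:admissible}
If $\beta\in\mathcal C$ and $L_i^2\cdot H^{r-2}\cdot\beta=0$ for all $i$, then $|R\cdot\beta|\leq\frac{r-1}{4}\,\Lambda\cdot\beta$.
\end{prop}

\begin{proof}
The elements of $\mathcal C$ of $H$-degree one form a compact set. By Carath\'eodory's theorem, $\beta$ is a finite sum of limits of positive multiples of admissible subvarieties. Each summand inherits the hypothesis. So we may assume that $0\neq\beta=\lim c_n[T_n]$, with $T_n$ admissible.

Each $T_n$ carries a nonzero nef effective divisor $N_n$ that lies over a single independent pair. Indeed, take a hyperplane section if $y_1$ is constant on $T_n$, and a suitable fiber of $y_1$ otherwise. Rescale it so that $c_nN_n\cdot H^{r-1}=1$. By Siu's inequality \cite[Theorem 2.2.15]{lazarsfeld04}, there is a constant $c$ such that $cH-N_n$ is big on $T_n$ for every $n$. Thus $0\leq N_n\cdot P\leq cH\cdot P$ for every product $P$ of $r-1$ nef classes on $T_n$.

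After passing to a subsequence, the intersection numbers on $c_nT_n$ therefore converge to an $r$-linear form on $N^1(X)\oplus\mathbb R\nu$, where $\nu$ stands for $N_n$. This form extends $\beta$, and we compute with it from now on. Every product divisible by some $L_i^2$ vanishes. Fixing $r-2$ nef classes from $X$ leaves a hyperbolic bilinear form.

Since $\nu f_1=\nu f_2=0$, we have $\nu\cdot(\sum L_i)^{r-1}=1$. So there is an index $l$ with $\nu\cdot\prod_{j\neq l}L_j>0$. We claim that the term of $R$ indexed by $i<j$ vanishes when $l\notin\{i,j\}$.

Let $\Pi$ be the product of the $L_m$ with $m\notin\{i,j,l\}$, and let $M=L_i+L_j$. Then $M^3\Pi=0$ and $M^2\nu\Pi>0$. Let $U\subset N^1(X)$ be the span of the classes $\Theta_{au_i+bu_j}$ and $\Theta_{ax_i+bx_j}$ for real $a,b$. It contains $M$ and both factors of $R_{ij}$. Each spanning class is nef, and so is its difference from a large multiple of $M$. It follows that $PP'P''\Pi=0$ for all $P,P',P''\in U$, and that every $P\in U$ near $M$ is nef.

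For such $P$, the space $U$ is totally isotropic for the hyperbolic form $P\Pi$. So the linear forms $PP'\Pi$ on $N^1(X)\oplus\mathbb R\nu$, for $P'\in U$, span a space of dimension at most one. This space contains $PM\Pi$, which is nonzero for $P$ near $M$. By the case $P=M$, the form $PM\Pi$ is a multiple of $M^2\Pi$. By bilinearity, $PP'\Pi$ is thus a multiple of $M^2\Pi$ for all $P,P'\in U$. In particular $R_{ij}\Pi=\mu M^2\Pi$ for some $\mu\in\mathbb R$.

Each class $\Pi\cdot N_n$ is a limit of effective surface classes over an independent pair. Apply Lemma \ref{lem:independent} and Remark \ref{rmk:holder} with $(u,\sigma,s,x)=(u_i,u_j,x_j,x_i)$. Since $0\leq\Theta_{u_j}\Theta_{x_j}\nu\Pi\leq L_j^2\nu\Pi=0$, we get $R_{ij}\nu\Pi=0$. Hence $\mu=0$ and $R_{ij}L_l\Pi=0$, which proves the claim.

At most $r-1$ terms of $R$ remain. Write $4\pa{u_i}{u_j}=\Theta_{u_i+u_j}-\Theta_{u_i-u_j}$, and similarly for $x_i,x_j$. This bounds the absolute value of any term by
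\[
\tfrac14(\Theta_{u_i}+\Theta_{u_j})(\Theta_{x_i}+\Theta_{x_j})\prod_{m\neq i,j}L_m
=\tfrac14(\Theta_{u_i}\Theta_{x_j}+\Theta_{u_j}\Theta_{x_i})\prod_{m\neq i,j}L_m\leq\tfrac14\Lambda.\qedhere
\]
\end{proof}

\subsection{Negative parts}

\begin{lem}\label{lem:alpha}
If $r\geq33$, then there is a class $\alpha\in\Eff_{r+1}(X)$ such that $f_1\cdot\alpha=0$ and the form defined by $f_2\cdot\alpha$ is not in $\mathcal C$.
\end{lem}

\begin{proof}
Put $Q=q^e$, let $X_e$ be the divisor $y_2=\Phi^ey_1$, and set
\[
\alpha_e=Q^{-1}\prod_{i=1}^r\Theta_{x_i-Q^{-1/2}\Phi^eu_i}\cdot[X_e].
\]
As in Theorem \ref{thrm:strong}, these classes are pseudo-effective and have bounded degree. Let $\alpha$ be a limit point. On $X_e$ we have $f_2=Qf_1$, so $f_1\cdot\alpha=0$.

The class $f_2\cdot\alpha_e$ is the product of the same $r$ nef divisors on a general fiber $(D_y\times D_{\Phi^ey})^r$. The $i$-th divisor and $L_i$ both come from the $i$-th factor, a surface on which their intersection number is $2\delta^2$. So $L_i^2\cdot f_2\cdot\alpha_e=0$ and $\Lambda\cdot f_2\cdot\alpha_e=(2\delta^2)^r$. By Lemma \ref{lem:integrate}, the intersection of $R_{ij}$ with the $i$-th and $j$-th divisors, on the corresponding two factors, is
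\[
4Q^{-1}\pa{u_i}{u_j}\pa{x_i}{x_j}\pa{x_i}{\Phi^eu_i}\pa{x_j}{\Phi^eu_j}=4\kappa^2\pa{u_i}{u_j}^2=-4\kappa^3\delta=-\frac{(2\delta^2)^2}{64}.
\]
Thus $\beta=f_2\cdot\alpha$ satisfies $|R\cdot\beta|=\frac{r(r-1)}{128}\,\Lambda\cdot\beta>0$. For $r>32$, Proposition \ref{prop:admissible} shows that $\beta\notin\mathcal C$.
\end{proof}

\begin{thrm}\label{thrm:negative}
For every $k\geq34$ there is a smooth projective variety over $K$ with an extremal pseudo-effective $k$-cycle class that is neither movable nor the pushforward of a pseudo-effective class from a proper closed subset. This class is its own negative part in every Zariski decomposition.
\end{thrm}

\begin{proof}
Take $r=k-1$. Suppose that on every subvariety $W\subseteq X$, each extremal class of $\Eff_k(W)$ is movable or comes from a pseudo-effective class on a proper closed subset. Every pseudo-effective class is a finite sum of extremal ones. By induction on dimension, the class $\alpha$ of Lemma \ref{lem:alpha} is then a finite sum of pushforwards of classes $\mu_W\in\Mov_k(W)$. Since $f_1$ is nef and $f_1\cdot\alpha=0$, each $f_1\cdot\mu_W$ is zero. We show that each $f_2\cdot\mu_W$ defines an element of $\mathcal C$, which contradicts the lemma.

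If $y_2$ is constant on $W$, then $f_2\cdot\mu_W=0$. The same is true if the image of $W$ in $C\times C$ is a curve dominating both factors, for then $f_2$ is a multiple of $f_1$ on $W$. In the remaining cases the image is $C\times C$ or $\{y_1\}\times C$, and the generic point of $W$ lies over an independent pair.

In these cases let $\mathcal U\to S$ be an irreducible family of $k$-cycles dominating $W$, and consider the map $\mathcal U\to S\times C$ defined by $y_2$. If it is not dominant, then $f_2$ annihilates the class of the family. If it is dominant, then its geometric generic fiber represents the product of that class with $f_2$. Each component of this fiber has constant $y_2$, and its generic point maps to the generic point of $W$. After enlarging $\Omega$ it is therefore admissible. Passing to sums and limits gives $f_2\cdot\mu_W\in\mathcal C$.

So some subvariety $W$ has an extremal class with neither property. Choose a smooth projective alteration $W'\to W$ \cite{dejong}, and lift the class to an extremal class $\alpha'\in\Eff_k(W')$. Both properties are preserved by pushforward under an alteration, so $\alpha'$ has neither. Finally, suppose that $\alpha'=P+N$ with $P$ movable and $N$ pseudo-effective. By extremality $P$ is a multiple of $\alpha'$, and hence $P=0$.
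\end{proof}

\section{Weakly movable classes over the complex numbers}\label{sec:complex}

Let $A\to C$ be the universal abelian surface over a compact Shimura curve with sufficiently fine level structure, attached to an indefinite quaternion division algebra over $\mathbb Q$. Let $E$ be an elliptic curve with complex multiplication by a field that embeds in this algebra. The set
\[
\Sigma=\{y\in C(\mathbb C):\Hom(E,A_y)\neq0\}
\]
is countably infinite, and consists of points defined over $\overline{\mathbb Q}$. Let $X=E\times E\times(A\times_CA)$, with tautological sections $u_1,u_2,x_1,x_2$.

\begin{thrm}\label{thrm:complex}
The sevenfold $X$ has a weakly movable surface class that is not movable.
\end{thrm}

\begin{proof}
Put $T=\sum_{i,j=1}^2\pa{u_i}{u_j}\cdot\pa{x_i}{x_j}$. We first show that $T$ is nonnegative on $\Mov_2(X)$.

Let $Z$ be a resolution of a surface that contains a point lying over $C\setminus\Sigma$. Consider the polarized variation of rational Hodge structure $\mathbb V=H_1(E)\otimes H_1(A/C)$ on $Z$, and the Hodge class
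\[
\xi=\cl(u_1)\cup\cl(x_1)+\cl(u_2)\cup\cl(x_2)\in H^2(Z,\mathbb V),
\]
defined with the Betti versions of the Kummer classes. Up to a twist, $H^4(Z,\mathbb V)$ is isomorphic to $H^0(Z,\mathbb V)$. A nonzero Hodge class in the latter would give a nonzero homomorphism $E\to A_y$ for every $y$ in the image of $Z$. So there is none, and $\xi$ is primitive. By the Hodge--Riemann relations with coefficients, due to Deligne (see \cite[\S2]{zucker}), the number $T\cdot Z=\pm\,\xi\cdot\xi$ is zero or has a sign that does not depend on $Z$.

To find the sign, take $u_2=x_2=0$ and let $(u_1,x_1)$ range over the product of $E$ with a curve in $A_y$, where $y\notin\Sigma$. For this surface $T\cdot Z=\Theta_{u_1}\cdot\Theta_{x_1}>0$. Every component of a very general member of an irreducible dominant family contains a point over $C\setminus\Sigma$. So $T\geq0$ on $\Mov_2(X)$.

Now let $y\in\Sigma$ and let $\psi:E\to A_y$ be nonzero. Then $\pa{\psi v}{\psi v'}=a\pa v{v'}$ for a positive integer $a$. Choose an integer $n$ with $a\leq n^2\leq4a$. Let $Z_y$ be $a^{-2}$ times the pushforward of $[E\times E]$ under
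\[
(v_1,v_2)\longmapsto(nv_1,nv_2,\psi v_1,\psi v_2).
\]
Let $H$ be the ample class given by the sum of the four classes $\Theta$ and a fiber of $X\to C$. On $E\times E$ we have $\Theta_{v_1}\cdot\Theta_{v_2}=4$ and $\pa{v_1}{v_2}^2=-2$. Therefore
\[
H^2\cdot Z_y=8(n^2+a)^2/a^2\leq200,\qquad T\cdot Z_y=-4n^2/a\leq-4 .
\]
So there are distinct points $y_i\in\Sigma$ for which $[Z_{y_i}]$ converges, and the limit $\alpha$ is not movable.

Translate $Z_{y_i}$ by a point $p_i$ of the abelian variety $X_{y_i}$. Choose the $p_i$ generic over $\overline{\mathbb Q}$ and algebraically independent of one another. Any divisor on $X$ contains only finitely many fibers, and it is defined over a field of finite transcendence degree. All but finitely many $p_i$ remain generic over that field. So all but finitely many of the translated cycles meet the divisor properly, and $\alpha$ is weakly movable.
\end{proof}

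The class in Theorem \ref{thrm:complex} is a limit of cycles in fibers of $X\to C$, and we do not assert that it contradicts either conjecture of the introduction.

\begin{ques}
Over $\mathbb C$, does the Strong Conjecture hold for surface classes? Does Conjecture \ref{conj:negative} hold?
\end{ques}

\end{document}
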